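# A chaotic representation property of Dunkl-type processes with arbitrary drift and jump multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallardo and Yor decomposed the $L^2$ space of a Dunkl process into chaoses built from a Brownian motion and one normal martingale per positive root. We obtain this decomposition when the drift and the jumps are governed by two unrelated positive multiplicity functions, and are moreover perturbed by locally Lipschitz terms. The root system and the starting point are arbitrary. The two-parameter Dunkl processes and the noncompact Heckman–Opdam processes are particular cases. The proof rests on a coupling which computes scalar products of chaos expansions, and on a Lyapunov function for this coupling.

## 1. Introduction

### 1.1. The processes

Let $R$ be a reduced root system in $\mathbb R^d$ with $|\alpha|^2=2$ for all $\alpha\in R$. Fix a positive subsystem $R_+$, with Weyl chamber $\mathcal C$, and let $W$ be the reflection group. We write
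$$x_\alpha=\langle\alpha,x\rangle,\qquad \sigma_\alpha x=x-x_\alpha\alpha,\qquad \mathsf d(x)=\min_{\alpha\in R}|x_\alpha|.$$
A point $x$ is *regular* if $\mathsf d(x)>0$. The point of $Wx$ which lies in $\overline{\mathcal C}$ is denoted by $\pi(x)$.

We study the Markov processes $X$ with generator
$$\mathcal Lf(x)=\tfrac12\Delta f(x)+\langle b(x),\nabla f(x)\rangle+\sum_{\alpha\in R_+}a_\alpha(x)^2\big(f(\sigma_\alpha x)-f(x)\big),$$
where
$$b(x)=\sum_{\alpha\in R_+}\frac{k(\alpha)\,\alpha}{x_\alpha}+b^0(x),\qquad a_\alpha(x)=\frac{\sqrt{l(\alpha)}}{x_\alpha}+a^0_\alpha(x).\tag{1}$$
Throughout the paper, $k,l:R\to(0,\infty)$ are $W$-invariant, $b^0$ and the $a^0_\alpha$ are locally Lipschitz on $\mathbb R^d$, $b^0$ grows at most linearly, and
$$b(wx)=wb(x),\qquad a_{w\alpha}(wx)=a_\alpha(x)=-a_{-\alpha}(x),\qquad x_\alpha a_\alpha(x)>0\ \text{ if }x_\alpha\ne0.\tag{2}$$
We call $X$ a *$(b,a)$-process*. It is defined precisely, and constructed, in Section 2.2. The main examples are the following.

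(a) For $l=k$ and $b^0=a^0=0$, $X$ is the Dunkl process [8, 10]. (Roots of multiplicity zero play no role for that process and may be deleted.)

(b) For $b^0=a^0=0$ and arbitrary $k,l$, $X$ is the two-parameter Dunkl process, studied in [7] for $d=1$ and in [2] for $k\ge1/2$. Taking $b^0(x)=-cx$ gives Ornstein–Uhlenbeck versions.

(c) The Heckman–Opdam process of Schapira [11] corresponds to
$$b(x)=\sum_{\alpha\in R_+}k(\alpha)c_\alpha\coth(c_\alpha x_\alpha)\,\alpha,\qquad a_\alpha(x)=\frac{\sqrt{k(\alpha)}\,c_\alpha}{\sinh(c_\alpha x_\alpha)},$$
with $W$-invariant constants $c_\alpha>0$. For a nonreduced system, one adds the drifts and the rates attached to proportional roots, and (1) and (2) still hold.

### 1.2. On earlier work

Gallardo and Yor [8] proved the chaotic representation property in case (a). They use the intertwining operator to produce space–time harmonic polynomials, whose chaos expansions are finite. This mechanism is lost as soon as $l\ne k$: in case (b), $\mathcal L$ maps the identity function to $\sum(k-l)(\alpha)\,\alpha/x_\alpha$. The generator of case (c) does not preserve polynomials either. Schapira [11] gave the semimartingale decomposition in case (c), but to our knowledge no chaos decomposition was known in that case, or in case (b) with $l\neq k$.

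General results do not settle the question. For normal martingales, predictable representation does not imply chaotic representation [6]. The criterion of Di Tella and Engelbert [4] requires a family of martingales with deterministic angle brackets which is stable under compensated covariation. Here the compensated quadratic variations have random angle brackets.

We borrow several ideas. Veretennikov and Krylov [12] iterated the martingale representation and studied the remainder. Le Jan and Raimond [9] related Wiener chaos expansions to two-point motions. Lemma 3.1 is in the spirit of Émery's pasting of chaotic representations at stopping times [5], and Section 2.2 follows the skew-product point of view of [2, 7].

### 1.3. Main results

Let $B$ be the continuous martingale part of $X$, which is a Brownian motion. Let $N^\alpha$ be the point process of the *$\alpha$-jumps* $X_s=\sigma_\alpha X_{s-}\ne X_{s-}$, and set
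$$M^\alpha_t=-\int_0^t\frac{N^\alpha(ds)-a_\alpha(X_s)^2\,ds}{a_\alpha(X_{s-})},\qquad\alpha\in R_+.\tag{3}$$
In case (a) these are exactly the martingales of [8]. The components of $Z=(B,(M^\alpha)_{\alpha\in R_+})$ satisfy $\langle Z^i,Z^j\rangle_t=\delta_{ij}t$. Let $C_0(X)$ be the space of constants, and let $C_n(X)$ be spanned by the integrals
$$\int_{0<s_n<\dots<s_1}f(s_1,\dots,s_n)\,dZ^{i_n}_{s_n}\cdots dZ^{i_1}_{s_1},$$
with $f$ deterministic and square integrable. Our main result, Theorem 2, is that *for every $(b,a)$-process and every starting point in $\mathbb R^d$,*
$$L^2(\mathcal F_\infty)=\bigoplus_{n\ge0}C_n(X),$$
where $(\mathcal F_t)$ is the augmented natural filtration of $X$.

The difficulty comes from the walls. When $X$ starts on a wall or reaches one, it makes infinitely many jumps in finite time. We therefore compare $X$ with a process whose rates $\tilde a_\alpha^2$ are bounded. Because reflections are involutions, the scalar product of the two chaos expansions is an expectation for a pair $(X,X')$, in which one point is reflected without the other at rate $(a_\alpha(X)-\tilde a_\alpha(X'))^2$. It then suffices to show that $X'$ tends to $X$ as the bound on the rates is removed.

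The paper continues as follows:

- Section 2. Basic properties of the processes.
- Section 3. A coupling formula for chaos expansions.
- Section 4. Convergence of the coupling.
- Section 5. The chaos decomposition.

The letters $c,C$ denote positive constants which may change from line to line.

## 2. Basic properties of the processes

### 2.1. The radial part

Given a Brownian motion $\hat B$, consider the equation in $\overline{\mathcal C}$
$$Y_t=y+\hat B_t+\int_0^tb(Y_s)\,ds,\tag{4}$$
and write $Y^\alpha=\langle\alpha,Y\rangle$. We use two known facts, both for $b^0=0$.

First, for every $y\in\overline{\mathcal C}$, equation (4) has a pathwise unique strong solution, which is the radial Dunkl process ([11], Section 3; see also [3]).

Second, the Gaussian upper bound for the Dunkl heat kernel and the estimate of the volume of balls ([1], Sections 3 and 4) show that its Lebesgue density satisfies
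$$p_t(y,z)\le Ct^{-d/2}\exp\Big(-\frac{c|y-z|^2}{t}\Big)\prod_{\alpha\in R_+}\Big(\frac{z_\alpha}{z_\alpha+\sqrt t}\Big)^{2k(\alpha)},\qquad y,z\in\overline{\mathcal C}.\tag{5}$$

For general $b^0$, weak existence follows from Girsanov's theorem and the bound $\langle y,b(y)\rangle\le C(1+|y|^2)$. Pathwise uniqueness holds because $b-b^0$ is the gradient of a concave function on $\mathcal C$. So (4) still has a unique strong solution, and its law is locally equivalent to the law $\mathbb P^0_y$ obtained for $b^0=0$. If $b^0$ is bounded, then for events $A$ depending on the path up to time $T$,
$$\mathbb P_y(A)\le C_T\,\mathbb P^0_y(A)^{1/2}.\tag{6}$$

**Lemma 2.1.** *Let $\alpha\ne\beta$ belong to $R_+$. For $0\le p<1+2k(\alpha)$ and $0\le q<1+2k(\beta)$,*
$$E^0_y\big[(Y^\alpha_t)^{-p}(Y^\beta_t)^{-q}\big]\le C\big(\mathsf d(y)+\sqrt t\big)^{-p-q}.\tag{7}$$
*For $q=0$ no second root is needed. For $0<\varepsilon<2\min k$, $\rho>0$ and $y\in\mathcal C$,*
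$$\mathbb P^0_y\big(Y_t^\alpha\vee Y_t^\beta\le\rho\text{ for some }t\big)\le C\big(\rho/\mathsf d(y)\big)^\varepsilon.\tag{8}$$

**Proof.** Keep only the factors $\alpha$ and $\beta$ in (5), and use linear coordinates which include $z_\alpha$ and $z_\beta$. Then (7) follows from the elementary bound
$$t^{-1/2}\int_0^\infty \exp\Big(-\frac{c(z-u)^2}{t}\Big)z^{-p}\Big(\frac z{z+\sqrt t}\Big)^{2k}dz\le C(u+\sqrt t)^{-p},\qquad u\ge0.$$
Next, let $I=\rho^\varepsilon\int_0^\infty(Y^\alpha_t)^{-1-\varepsilon}(Y^\beta_t)^{-1}dt$. By (7), $E^0_yI\le C(\rho/\mathsf d(y))^\varepsilon$. If $z_\alpha\vee z_\beta\le\rho$, then (5) gives $\mathbb P^0_z(|Y_t-z|\le C\rho)\ge1/2$ for $t\le\rho^2$, so that $E^0_zI\ge c$. The strong Markov property yields (8). □

For any $b^0$ and any starting point, the following properties therefore hold almost surely.

- (Y1) $\int_0^t(Y^\alpha_s)^{-p}ds<\infty$ for all $t$, if $0\le p<\min(2,1+2k(\alpha))$.
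- (Y2) At each time $t>0$, at most one of the $Y^\alpha_t$, $\alpha\in R_+$, vanishes.
- (Y3) $\int_I|Y_t-Y_s|^{-2}dt=\infty$ for every $s$ and every nondegenerate interval $I\ni s$.

The first two come from Lemma 2.1 and the Markov property. The third holds because the Gaussian tails in (5) give $Y$ the modulus of continuity $O(\sqrt{h\log(1/h)})$.

### 2.2. The jumps and the martingale decomposition

A $(b,a)$-process started at $x$ is a càdlàg process $X$ with the following properties. The integral $\int_0^tds/\mathsf d(X_s)$ is finite for all $t$. Every jump is an $\alpha$-jump for some $\alpha\in R_+$, and $N^\alpha$ has compensator $a_\alpha(X_s)^2ds$, so that the jumps are summable. Finally, for a Brownian motion $B$,
$$X_t=x+B_t+\int_0^tb(X_s)\,ds+\sum_{s\le t}\Delta X_s.\tag{9}$$
The Dunkl and Heckman–Opdam processes have these properties, by [8], Section 3, and [11], Section 4. The starting point $0$, excluded in [8], is reached by the Markov property and (Y1).

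Put $Y=\pi(X)$. At regular times, that is, when $Y_t\in\mathcal C$, write $X_t=w_tY_t$ with $w_t\in W$.

**Proposition 2.2.** *For each $x\in\mathbb R^d$, a $(b,a)$-process started at $x$ exists and is unique in law. These processes form a Markov family. The process $Y$ solves (4) with $\hat B=\int w_s^{-1}dB_s$. Conditionally on $Y$, $(w_t)$ is a time-inhomogeneous random walk on $W$, which moves from $w$ to $w\sigma_\alpha$ at rate $\lambda_\alpha(t)=a_\alpha(Y_t)^2$. The conditional law $q_{s,t}$ of $w_s^{-1}w_t$ depends only on $Y|_{[s,t]}$.*

**Proof.** (i) *The radial part.* Let $\pi_h$ be the convolution of $\pi$ with a radial mollifier of radius $h$. It is $W$-invariant and has bounded gradient. Its Hessian is bounded by $C/\mathsf d$ and vanishes where $\mathsf d>2h$. Itô's formula for $\pi_h(X)$ and dominated convergence give (4).

(ii) *Uniqueness.* Since $Y$ is a strong solution, the martingales $E[\Phi(Y)\mid\mathcal F_t]$ are continuous. Compensated sums of jumps are orthogonal to them, and so remain martingales when $\sigma(Y)$ is added to $\mathcal F_0$. Say that a jump $w\to w\sigma_\alpha$ has *type* $\alpha$. By (2) and Watanabe's characterization, given $Y$, the jumps of the different types form independent Poisson processes in this enlarged filtration, with intensities $\lambda_\alpha$ on the set of regular times.

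By (Y2), a compact interval of $(0,\infty)$ splits into finitely many intervals on each of which at most one $Y^\alpha$ has zeros. On such an interval there are finitely many jumps of the other types. Between two of them, $w_t$ stays in one coset $\{w,w\sigma_\alpha\}$, because $X$ has no other discontinuities. Over such a period it is multiplied by $\sigma_\alpha$ with probability
$$\tfrac12\Big(1-\exp\Big(-2\int\lambda_\alpha(t)\,dt\Big)\Big),$$
independently of the past. If $Y^\alpha$ does not vanish, this is the law of the parity of a Poisson variable. If it vanishes, the integral is infinite by (Y3), and the value $1/2$ is obtained by conditioning at a time which decreases to the last zero. This determines $q_{s,t}$, and hence the law of $X$ when $x$ is regular.

Suppose that $y=\pi(x)$ is not regular. Then $w_ty=x$ until the first jump of a type $\alpha$ with $y_\alpha\neq0$. The other types generate the stabilizer $W_y$, and their rates are at least $c|Y_t-y|^{-2}$ near $t=0$. The generator of the walk on $W_y$ is symmetric, with spectral gap at least $c|Y_t-y|^{-2}$. By (Y3), $w_t$ is uniform on $\{w:wy=x\}$ before that first jump. So the law of $X$ is again determined.

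(iii) *Existence.* Take $Y$ from (4), and construct $(w_t)$ from the consistent conditional laws just found. The process $X=wY$ is càdlàg, since jumps of type $\alpha$ accumulate only at zeros of $Y^\alpha$. The construction does not anticipate $Y$, so $B=\int w\,d\hat B$ is a Brownian motion, and $N^\alpha$ has the required compensator.

It is enough to check (9) on the periods considered in (ii). There,
$$X=w\big(Y-\tfrac12(1-\varsigma)Y^\alpha\alpha\big),$$
with $w$ constant and $\varsigma_t=\pm1$. Choose $f_h$ with $f_h=0$ on $[0,h]$, $f_h'=1$ on $[2h,\infty)$ and $0\le f_h''(u)\le C/u$. Apply the product rule to $\varsigma f_h(Y^\alpha)$, which has finitely many jumps, and let $h\to0$ using (Y1). This gives (9). The Markov property is clear from the construction. □

The integrals (3) are well defined, and $\langle Z^i,Z^j\rangle_t=\delta_{ij}t$. We set $\mathcal H=\bigoplus_nC_n(X)$. Expanding the integrand in chaoses shows that, for $K$ predictable and square integrable,
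$$K_s\in\mathcal H\text{ for a.e. }s\quad\Longrightarrow\quad\int K_s\,dZ^i_s\in\mathcal H.\tag{10}$$

## 3. A coupling formula for chaos expansions

In this section we fix $x$, an element $w_0\in W$ with $x=w_0\pi(x)$, and an integer $n\ge1$. We put $\tilde a_\alpha=(-n)\vee(a_\alpha\wedge n)$.

### 3.1. Bounded rates

Let $(w'_t)$ be a piecewise constant process in $W$ started at $w_0$. We say that $X'=w'Y'$ is *driven by $B$* if $Y'$ solves (4) from $\pi(x)$ for the Brownian motion $\int(w'_{s-})^{-1}dB_s$. An $\alpha$-jump of $X'$ replaces $w'$ by $\sigma_\alpha w'$. Between jumps, $dX'=dB+b(X')dt$. Whatever the rule for the jumps, $Y'$ has the same law as $Y$.

On a separate probability space, let $\tilde X=\tilde w\tilde Y$ be driven by a Brownian motion $\tilde B$ and make $\alpha$-jumps at rate $\tilde a_\alpha(\tilde X)^2$. Define $\tilde N^\alpha$, $\tilde M^\alpha$, $\tilde Z$ and $\tilde{\mathcal H}$ as before, with $\tilde a$ in place of $a$.

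**Lemma 3.1.** *The space $\tilde{\mathcal H}$ is the whole $L^2$ space of $\tilde X$.*

**Proof.** The Doléans exponentials $\mathcal E(\int h\,d\tilde Z)$, with $h$ deterministic, complex, bounded and of compact support, are total in the complexification of $\tilde{\mathcal H}$. For real $g$ of the same kind, multiplication by $\exp(i\int g\,d\tilde B)$ maps each of them to a multiple of another. Hence $\tilde{\mathcal H}$ is stable under multiplication by bounded functions of $\tilde B$.

Let $T_1<T_2<\cdots$ be the jump times and $T_0=0$. Let $\xi_j$ record the times and roots of the first $j$ jumps. We prove by induction on $j$ that $\varphi(\xi_j)1_{\{T_j\le t\}}\in\tilde{\mathcal H}$ for all $t$ and all bounded $\varphi$. This is trivial for $j=0$. Assume it for $j$, and consider the equation
$$K_t=\varphi(\xi_j)1_{\{T_j\le t\}}+\sum_\alpha\int_0^tK_{s-}h^\alpha_s\,d\tilde M^\alpha_s.$$
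If $h$ is bounded and predictable for the filtration of $\tilde B$, then Picard iteration and (10) give $K_t\in\tilde{\mathcal H}$. By linearity, the same holds if $h$ is chosen among finitely many such processes according to the value of $\xi_j$. By bounded approximation, it holds if $h$ depends measurably on $\xi_j$.

On $(T_j,T_{j+1}]$, the process $\tilde a(\tilde X_{s-})$ coincides with such an $h$. For this choice,
$$K_t=\varphi(\xi_j)1_{\{T_j\le t<T_{j+1}\}}\exp\Big(\int_{T_j}^t|h_s|^2ds\Big).$$
The exponential is a function of $(\tilde B,\xi_j)$, bounded above and below. Multiplying by functions of $\tilde B$ and using a monotone class argument, we get
$$\psi(\tilde B,\xi_j)1_{\{T_j\le t<T_{j+1}\}}\in\tilde{\mathcal H}\qquad\text{for all bounded }\psi.\tag{11}$$
Now
$$\varphi(\xi_{j+1})1_{\{T_{j+1}\le t\}}=\sum_\alpha\int_0^t\varphi(\xi_j,s,\alpha)1_{\{T_j<s\le T_{j+1}\}}\big((h^\alpha_s)^2ds-h^\alpha_s\,d\tilde M^\alpha_s\big),$$
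and this belongs to $\tilde{\mathcal H}$ by (10) and (11). The induction is complete. Since $T_j\to\infty$, the variables (11) are total. □

### 3.2. Covariant variables

Let $F\in L^2(\mathcal F_t)$ be vector-valued. Put $F_s=E[F\mid\mathcal F_s]$ and $D_sF=(d\langle F,Z^i\rangle_s/ds)_i$. The kernels of the projection $\Pi F$ of $F$ on $\mathcal H$ are
$$f_j(s_1,\dots,s_j)=E[D_{s_j}\cdots D_{s_1}F],\qquad f_0=EF.$$
Iterating Bessel's inequality gives, for every $J$,
$$\sum_{j<J}\|f_j\|^2+\int_{s_J<\dots<s_1<t}E|D_{s_J}\cdots D_{s_1}F|^2\,ds\le E|F|^2.\tag{12}$$
We write $\tilde D$ for the same operation relative to $\tilde X$.

Let $\tau$ be a finite-dimensional orthogonal representation of $W$, and put $\tau_\alpha=\tau(\sigma_\alpha)$. We call $F$ *$\tau$-covariant at time $t>0$* if $F=\tau(w_t)\Phi$, where $\Phi$ is a square integrable functional of $Y|_{[0,t]}$. The same definition applies to $\tilde X$.

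Identify $\mathbb R^{R_+}$ with the odd functions on $R$, on which $W$ acts by $(w\xi)_\alpha=\xi_{w^{-1}\alpha}$. This gives a representation $\varkappa$ of $W$ on the space $\mathbb R^d\oplus\mathbb R^{R_+}$ in which $Z$ takes its values.

**Lemma 3.2.** *Let $F$ be $\tau$-covariant at time $t$. At each $\alpha$-jump of $X$ before $t$, we have $F_s=\tau_\alpha F_{s-}$. The $\alpha$-component of $D_sF$ is $a_\alpha(X_s)(1-\tau_\alpha)F_s$. For a.e. $s<t$, $D_sF$ is $\tau\otimes\varkappa$-covariant at time $s$. The same statements hold for $\tilde X$.*

**Proof.** Let $\mathcal T_{s,t}=\sum_wq_{s,t}(w)\tau(w)$. By Proposition 2.2,
$$F_s=\tau(w_s)\Phi_s,\qquad\Phi_s=E[\mathcal T_{s,t}\Phi\mid\mathcal F^Y_s].$$
Fix a rational $s_0>0$. As long as $Y$ has not met a wall after $s_0$, the matrix $\mathcal T_{s_0,s}$ is invertible, and
$$\partial_s\mathcal T_{s_0,s}=-\mathcal T_{s_0,s}\sum_\alpha\lambda_\alpha(s)(1-\tau_\alpha).$$
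Also $\mathcal T_{s_0,s}\Phi_s=E[\mathcal T_{s_0,t}\Phi\mid\mathcal F_s^Y]$ is a martingale in the filtration of $\hat B$. So, on this interval,
$$d\Phi_s=\sum_\alpha a_\alpha(Y_s)^2(1-\tau_\alpha)\Phi_s\,ds+L_s\,d\hat B_s,\tag{13}$$
with $L$ adapted to $Y$.

These intervals cover almost all times and all jump times of $X$. The continuity of $\Phi$ on them gives the first assertion, and (3) then gives the second. The Brownian component of $D_sF$ is $\tau(w_s)L_sw_s^{-1}$. By (2), it follows that
$$D_sF=(\tau\otimes\varkappa)(w_s)\Big(L_s,\big(a_\alpha(Y_s)(1-\tau_\alpha)\Phi_s\big)_\alpha\Big).$$
For $\tilde X$ the rates are bounded, and the analogue of (13) holds on all of $[0,t]$. □

### 3.3. The coupling

Enlarge the probability space of $X$ by uniform variables and Poisson measures independent of $X$. We construct $X'=w'Y'$, driven by the Brownian motion $B$ of $X$, as follows. With $a=a_\alpha(X_{s-})$ and $a'=\tilde a_\alpha(X'_{s-})$, put
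$$\nu_\alpha=(2aa'-a'^2)^+,\qquad\mu_\alpha=(a'^2-2aa')^+.$$
When $X$ makes an $\alpha$-jump, $X'$ makes one too with probability $\nu_\alpha/a^2\le1$. In addition, $X'$ makes $\alpha$-jumps alone at rate $\mu_\alpha$. Since $\mu_\alpha+\nu_\alpha\le n^2+2n|a_\alpha(X)|$ is integrable in time, $X'$ has finitely many jumps on bounded intervals.

In general, $X'$ does not have the law of $\tilde X$. However, to a covariant variable $G=\tau(\tilde w_t)\Psi(\tilde Y)$ we may associate $G'=\tau(w'_t)\Psi(Y')$, and $E|G'|^2=E|G|^2$.

**Proposition 3.3.** *Let $F$ and $G$ be $\tau$-covariant at time $t$, for $X$ and $\tilde X$ respectively, with chaos kernels $(f_j)$ and $(g_j)$. Then*
$$E\langle F,G'\rangle=\sum_{j\ge0}\langle f_j,g_j\rangle.\tag{14}$$

**Proof.** Let $G'_s$ be associated with the martingale $G_s$, and let $L'_s$ be the Brownian component of $(\tilde D_sG)'$. Let $N'^\alpha$ count the $\alpha$-jumps of $X'$. Equation (13) for $G$, evaluated on the path $Y'$, gives
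$$dG'_s=L'_s\,dB_s+\sum_\alpha(1-\tau_\alpha)G'_{s-}\big(a'^2ds-dN'^\alpha_s\big).$$
The process $F_s$ is still a martingale on the enlarged space, and it does not jump when $X'$ jumps alone.

Put $\Theta=\langle F_{s-},(1-\tau_\alpha)G'_{s-}\rangle$. As $\tau_\alpha$ is an orthogonal involution,
$$\langle(1-\tau_\alpha)F_{s-},(1-\tau_\alpha)G'_{s-}\rangle=2\Theta.$$
The root $\alpha$ therefore contributes to the drift of the scalar product $\langle F_s,G'_s\rangle$ the amount
$$\big(a'^2-(\mu_\alpha+\nu_\alpha)+2\nu_\alpha\big)\Theta=2aa'\Theta=\big\langle a(1-\tau_\alpha)F_{s-},\,a'(1-\tau_\alpha)G'_{s-}\big\rangle.$$
Adding the Brownian covariation and using Lemma 3.2, we find that the total drift is $\langle D_sF,(\tilde D_sG)'\rangle$, which is integrable by (12). The processes $|G'_s|$ and $|G_s|$ have the same law, so $\sup_s|F_s||G'_s|$ is integrable by Doob's inequality. Since $G'_0=EG$, we obtain
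$$E\langle F,G'\rangle=\langle EF,EG\rangle+\int_0^tE\langle D_sF,(\tilde D_sG)'\rangle\,ds.$$

By Lemma 3.2 this identity can be iterated. After $J$ steps, the Cauchy–Schwarz inequality and (12) bound the remainder by
$$\|F\|_2\Big(\|G\|_2^2-\sum_{j<J}\|g_j\|^2\Big)^{1/2}.$$
This tends to $0$ by Lemma 3.1. □

## 4. Convergence of the coupling

The process $X'$ depends on the truncation level $n$. This section proves the following result.

**Theorem 1.** *For all $x\in\mathbb R^d$ and $T>0$, $X'_T\to X_T$ in probability as $n\to\infty$.*

The processes $|X|$ and $|X'|$ have the same law, which does not depend on $n$. Until one of them exceeds a given level, the pair depends only on the coefficients in the corresponding ball. Multiplying by a radial cutoff, we may thus assume in this section that $b^0$ and the $a^0_\alpha$ have compact support. They are then Lipschitz, (6) applies, and
$$c\le x_\alpha a_\alpha(x)\le C,\qquad|b(x)|\le C/\mathsf d(x).\tag{15}$$

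Let $V$ be smooth, with $V(wx,wy)=V(x,y)$ for all $w\in W$. Simultaneous jumps do not change $V(X,X')$. Moreover $V(\sigma_\beta x,y)=V(x,\sigma_\beta y)$, and $a^2-\nu_\beta+\mu_\beta=(a-a')^2$. Hence $V(X,X')-\int\mathcal G_nV(X,X')\,ds$ is a local martingale, where
$$\begin{aligned}\mathcal G_nV={}&\tfrac12\sum_i(\partial_{x^{i}}+\partial_{y^{i}})^2V+\langle b(x),\nabla_xV\rangle+\langle b(y),\nabla_yV\rangle\\&+\sum_{\beta\in R_+}\big(a_\beta(x)-\tilde a_\beta(y)\big)^2\big(V(x,\sigma_\beta y)-V(x,y)\big).\end{aligned}\tag{16}$$

### 4.1. A Lyapunov function in rank one

Here $k$ and $l$ are positive numbers. For $(u,v)\in\mathbb R^2$ off the axes, put
$$r=|u|\wedge|v|,\quad\bar r=|u|\vee|v|,\quad e=\Big|\frac1u-\frac1v\Big|=\frac{|u-v|}{r\bar r},\quad\partial=\partial_u+\partial_v,$$
$$\mathcal AU=\partial^2U+2k\Big(\frac{\partial_uU}u+\frac{\partial_vU}v\Big)+l\,e^2\big(U(u,-v)-U(u,v)\big).$$
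Derivatives of $|u-v|$ are taken with the convention $\operatorname{sgn}0=0$.

**Lemma 4.1.** *There is $\theta\in((1-2k)^+,1)$ with the following property. Let $0<\varepsilon<1-\theta$ and $\kappa(r)=r^{\theta-1}+r^{-\varepsilon}$. There is a continuous $U\ge0$ on $\mathbb R^2$, with $U(u,v)=U(v,u)=U(-u,-v)$, which off the axes is the product of $|u-v|$ and a smooth function, and satisfies*
$$|\partial_vU|\le C\kappa(|v|),\qquad|\partial U|\le C\kappa(r)\frac{|u-v|}{\bar r},\qquad|\partial^2U|\le C\frac{\kappa(r)}r,\tag{17}$$
$$\mathcal AU\le-c\,e\,\kappa(r)\qquad\text{if }|u-v|\le c.\tag{18}$$

**Proof.** We use two observations. First, if $\Lambda$ is concave, then
$$\mathcal A\Lambda(V_1,V_2)\le\partial_1\Lambda\cdot\mathcal AV_1+\partial_2\Lambda\cdot\mathcal AV_2.\tag{19}$$
For a strictly concave function of a single $V$, the inequality is strict where $u\ne v$ and $V(u,-v)\ne V(u,v)$.

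Second, let $V$ be continuous and homogeneous. Suppose that near the diagonal $V=|u-v|^sg$, where $0<s\le1$ and $g$ is smooth, positive and homogeneous of degree $q$. On the unit circle the jump term is $O(|u-v|^2)$. Therefore, as $(u,v)$ approaches the diagonal,
$$u^2\mathcal AV/V\longrightarrow q(q-1+2k)-2ks.\tag{20}$$

*Step 1: a strict supersolution.* Let $m>(1-2k)^+$ solve $m(m-1+2k)=2l$, and let $\phi(u)=\operatorname{sgn}(u)|u|^m$. Then $\phi''+2k\phi'/u=2l\phi/u^2$, and $m\le1$ if and only if $l\le k$. We distinguish three cases.

(A) *$k<1/2$.* Let $Q=(\phi(u)-\phi(v))^2$ and $P=(|u|^{m-1}-|v|^{m-1})^2$. Direct computation gives
$$\mathcal AQ=(2m^2+4l)P,\qquad(\partial Q)^2=4m^2QP.$$
For $0<p<1$, strict concavity in the jump term yields, off the diagonal,
$$\mathcal AQ^p<pQ^{p-1}P\big(2m^2+4l+4(p-1)m^2\big)=2pm\,Q^{p-1}P\,(2pm-1+2k).$$
We take $V_0=Q^p$ with $2pm=1-2k$. Then $s=2p<1$, and the limit (20) equals $-s(1-s)$.

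(B) *$k\ge1/2$ and $l\le k$.* With $\pm$ the sign of $uv$,
$$\mathcal A|\phi(u)-\phi(v)|=2l\,\bar r^{\,m-2}\big(1\pm(r/\bar r)^m-2(r/\bar r)^{m-1}\big)\le0.$$
We take $V_0=|\phi(u)-\phi(v)|^{1/2}$. Here $s=1/2$ and $-1/2<q\le0$, so the limit (20) is at most $1/4-k$.

(C) *$k\ge1/2$ and $l>k$.* Let $Q=\frac kl(u-v)^2+(1-\frac kl)(|u|-|v|)^2$. We have
$$\mathcal A(u-v)^2=4(l-k)\frac{(u-v)^2}{uv},\qquad\mathcal A(|u|-|v|)^2=8\cdot1_{\{uv<0\}}-4k\frac{(|u|-|v|)^2}{|uv|},$$
and hence
$$\mathcal AQ=8\Big(1-\frac kl\Big)\Big(1-k\frac{u^2+v^2}{|uv|}\Big)1_{\{uv<0\}}\le0.$$
We take $V_0=Q^{1/4}$. Here $s=1/2$, and the limit (20) equals $-k$.

Put $m_1=m\wedge1$. In each case $V_0$ is positive off the diagonal, and homogeneous of a degree $\theta_0\in(0,m_1)$ with $\theta_0\ge1-2k$. We have $\mathcal AV_0<0$ off the axes and the diagonal, and the limit (20) is negative. So, on the unit circle, for each $r_0>0$,
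$$\mathcal AV_0\le-c(r_0)V_0\qquad\text{if }r\ge r_0.\tag{21}$$
On the unit circle we also have $|\partial V_0|\le Cr^{m_1-1}V_0$. Near $v=0$, $\partial_uV_0$ is bounded, $|\partial_vV_0|\le C|v|^{m_1-1}$ and $|\partial^2V_0|\le C|v|^{m_1-2}$.

*Step 2: correction near the axes.* Let $z=(u^2+v^2)^{1/2}$. Let $\chi$ be a smooth function of $r/\bar r$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,1]$. For $\theta\in(\theta_0,m_1)$ and $\eta>0$, set
$$V_1=z^{\theta-\theta_0}V_0-\eta\chi r^\theta.$$
On the unit circle,
$$\mathcal AV_1\le\mathcal AV_0+C(\theta-\theta_0)r^{m_1-1}V_0-\eta\,\mathcal A(\chi r^\theta).\tag{22}$$
Where $r\ge\bar r/4$, we have $|\mathcal A(\chi r^\theta)|\le CV_0$ uniformly in $\theta$. Fix $\eta$ so small that the last term of (22) is at most $|\mathcal AV_0|/2$ there, and that $V_1\ge V_0/2$ on the circle. Where $r<\bar r/4$,
$$\mathcal A(\chi r^\theta)=\theta(\theta-1+2k)r^{\theta-2}\ge\theta_0(\theta-\theta_0)r^{\theta-2}.$$
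So there is $r_0>0$, independent of $\theta$, such that for $r\le r_0$ half of the last term of (22) absorbs the middle term. Finally, fix $\theta$ so close to $\theta_0$ that, by (21), the middle term is at most $|\mathcal AV_0|/4$ for $r\ge r_0$. Then $\mathcal AV_1\le-c\,r^{\theta-2}V_1$ on the unit circle.

*Step 3: correction near the diagonal.* Let $S_\vartheta=|u-v|z^{\vartheta-1}$. For this function the limit (20) is $(\vartheta-2)(\vartheta-1+2k)$, which is negative for $\theta\le\vartheta<1$.

Let $\Lambda$ be smooth on $(0,\infty)^2$, concave, nondecreasing and homogeneous of degree one, and equal to the minimum of its arguments when their ratio is outside $[1/2,2]$. Put $V=\Lambda(V_1,AS_\theta)$. If $A$ is large, then $\partial_2\Lambda$ vanishes on the unit circle outside a neighborhood of the diagonal on which $\mathcal AS_\theta\le-cS_\theta$. By (19) and Euler's identity, $\mathcal AV\le-c\,r^{\theta-2}V$ on the circle.

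Since $s<1$, we have $V=AS_\theta$ near the diagonal. Thus $V$ is comparable to $|u-v|$ on the circle, and by homogeneity
$$\mathcal AV\le-c\,e\,r^{\theta-1}.\tag{23}$$
The bounds at the end of Step 1 show that $V$ satisfies (17), with $r^{\theta-1}$ in place of $\kappa(r)$.

*Step 4: conclusion.* Let $U=V+S_{1-\varepsilon}$, which satisfies (17). In a cone around the diagonal, $\mathcal AS_{1-\varepsilon}\le-c\,e\,r^{-\varepsilon}$ by (20). Outside this cone, $\bar r\le C|u-v|$ and $|\mathcal AS_{1-\varepsilon}|\le Ce\,r^{-\varepsilon}$. As $\varepsilon<1-\theta$, this is absorbed by (23) when $|u-v|$ is small. This proves (18). □

### 4.2. A Lyapunov function for the root system

Apply Lemma 4.1 to each pair $(k(\alpha),l(\alpha))$, with a common $\varepsilon<\min_\alpha(1-\theta_\alpha)$. This gives exponents $\theta_\alpha$ and functions $U_\alpha$ which are constant on $W$-orbits. Note that $\varepsilon<2\min k$. For $\rho>0$, set
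$$\mathcal V(x,y)=|x-y|+\sum_{\alpha\in R_+}\mathcal V_\alpha,\qquad\mathcal V_\alpha=\rho\,U_\alpha(x_\alpha/\rho,\,y_\alpha/\rho),$$
$$\kappa_\alpha(r)=\Big(\frac\rho r\Big)^{1-\theta_\alpha}+\Big(\frac\rho r\Big)^\varepsilon,\qquad\Gamma(x)=\sum_{\alpha\in R_+}\kappa_\alpha(|x_\alpha|)\Big(1+\sum_{\beta\in R_+\setminus\{\alpha\}}\frac1{|x_\alpha x_\beta|}\Big).$$
The function $\mathcal V$ is invariant under the diagonal action of $W$. The gradient of $|x-y|$ is taken to be $0$ at $x=y$.

Let $\mathcal O$ be the set of pairs $(x,y)$ such that $|x-y|\le c_0\rho$ and such that $|x_\alpha|\le2\rho$ for at most one $\alpha\in R_+$.

**Lemma 4.2.** *There are $c_0\in(0,1/2)$ and $C$, independent of $\rho$ and $n$, such that for $n\ge C/\rho$ and $(x,y)\in\mathcal O$ with $x,y$ regular,*
$$\mathcal G_n\mathcal V\le C\big(1+\Gamma(x)+\Gamma(y)\big)|x-y|+g_n(x)+g_n(y),\tag{24}$$
*where $g_n(x)=C_\rho\sum_\alpha|x_\alpha|^{\theta_\alpha-2}1_{\{|x_\alpha|\le C/n\}}$. Moreover, $\mathcal V(X,X')-\int\mathcal G_n\mathcal V(X,X')\,ds$ is a local martingale up to the exit time of $(X,X')$ from $\mathcal O$.*

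**Proof.** Let $r_\alpha,\bar r_\alpha,e_\alpha$ refer to $(u,v)=(x_\alpha,y_\alpha)$. Write $\kappa_\alpha=\kappa_\alpha(r_\alpha)$ and $\delta=|x-y|$. We have $e_\alpha r_\alpha\le2$, and on $\mathcal O$ at most one root satisfies $r_\alpha\le\rho$.

Integrating (17) gives $|U(u,v+h)-U(u,v)|\le C|h|\kappa(|v|)$ for all real $h$. The sum $\sum_{\alpha\ne\beta}\mathcal V_\alpha$ is invariant under the diagonal action of $\sigma_\beta$. To estimate its increment in a $\beta$-jump, we may therefore reflect whichever of $x,y$ is nearer to the wall. This increment is at most $Cr_\beta\sum_{\alpha\ne\beta}\kappa_\alpha$ in absolute value, and likewise
$$|\mathcal V(x,\sigma_\beta y)-\mathcal V(x,y)|\le Cr_\beta\Big(1+\sum_\alpha\kappa_\alpha\Big).\tag{25}$$
In (i)–(iii) we estimate (16) without $b^0$, $a^0$ or the truncation.

(i) *Main terms.* The second order part of (16), together with the drift and the jumps of the root $\beta$, acts on $\mathcal V_\beta$ as $\mathcal A$. By (18) and scaling, these terms add up to at most $-c\sum_\beta e_\beta\kappa_\beta$.

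(ii) *The term $|x-y|$.* The drift of the root $\beta$ contributes a nonpositive amount if $x_\beta y_\beta>0$. Otherwise it contributes at most $Ce_\beta$, and then $|x_\beta-y_\beta|\ge\bar r_\beta$. The $\beta$-jumps contribute at most $Ce_\beta^2r_\beta$. Since $|x_\beta-y_\beta|\le2\bar r_\beta$, the total is at most
$$Ce_\beta\frac{|x_\beta-y_\beta|}{\bar r_\beta}\le Ce_\beta\Big(\frac{c_0\rho}{r_\beta}\Big)^\varepsilon\le Cc_0^\varepsilon\,e_\beta\kappa_\beta.$$
For small $c_0$ this is absorbed by (i).

(iii) *Cross terms.* By (17) and the bound on increments, the drift and the jumps of the root $\beta$, acting on $\sum_{\alpha\ne\beta}\mathcal V_\alpha$, give at most
$$C\sum_{\alpha\ne\beta}\kappa_\alpha\Big(e_\beta+\frac\delta{\bar r_\alpha\bar r_\beta}\Big).$$
For the drift, when $|x_\beta|=\bar r_\beta$, this follows from
$$\frac{\partial_uU}{x_\beta}+\frac{\partial_vU}{y_\beta}=\frac{\partial U}{x_\beta}+\partial_vU\Big(\frac1{y_\beta}-\frac1{x_\beta}\Big),$$
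and the other case is symmetric.

Fix a small $c_1\in(0,1)$. If $r_\beta\le c_1r_\alpha$, then $r_\alpha>\rho$, so that $\kappa_\alpha\le2(\rho/r_\alpha)^\varepsilon\le2c_1^\varepsilon\kappa_\beta$. In this case $\kappa_\alpha e_\beta$ is absorbed by (i). If $r_\beta>c_1r_\alpha$, then $e_\beta\le C\delta/(r_\alpha\bar r_\beta)$. All remaining terms are thus bounded by
$$C\delta\,\frac{\kappa_\alpha}{r_\alpha\bar r_\beta}\le C\delta\big(\Gamma(x)+\Gamma(y)\big).$$

(iv) *Perturbations.* By (2), $\langle\alpha,b^0(x)\rangle$ vanishes when $x_\alpha=0$, so it is $O(|x_\alpha|)$. With (17) and the Lipschitz property, this shows that $b^0$ contributes at most $C\delta(1+\sum\kappa_\alpha)$. Next, $|a^0_\beta(x)-a^0_\beta(y)|\le C\min(\delta,1/r_\beta)$. So $a^0$ changes the $\beta$-rate by at most $C\delta/r_\beta$, and by (25) it also contributes at most $C\delta(1+\sum\kappa_\alpha)$.

(v) *Truncation.* By (15), the truncation changes the $\beta$-rate only if $r_\beta\le C/n\le\rho$, and then by at most $Cr_\beta^{-2}$. In that case $\kappa_\alpha\le2$ for $\alpha\ne\beta$. By (25), the contribution is at most $C_\rho r_\beta^{\theta_\beta-2}$. This proves (24).

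For the last assertion, replace $|x-y|$ by $(|x-y|^2+h^2)^{1/2}$, and convolve each $U_\alpha$ with a radial mollifier of radius $h$. The resulting functions $\mathcal V^h$ are smooth and invariant, and converge uniformly to $\mathcal V$. They satisfy the first and third bounds of (17) uniformly in $h$. (For the third bound when $r<2h$, put one derivative on the mollifier.) On the regular part of $\mathcal O$ we therefore have
$$\mathcal G_n\mathcal V^h\to\mathcal G_n\mathcal V,\qquad|\mathcal G_n\mathcal V^h|\le C_\rho\Big(1+\sum_\alpha r_\alpha^{\theta_\alpha-2}\Big).$$
Since $\theta_\alpha>(1-2k(\alpha))^+$, this bound is integrable along the path, by (Y1) for $Y$ and $Y'$. Localization and dominated convergence finish the proof. □

**Lemma 4.3.** *Fix $T$. There is a function $\omega$, with $\omega(\eta)\to0$ as $\eta\to0$, such that the following holds for small $\eta$. Let $t_0\le T$ and $\lambda>0$. Let $A_n$ be events determined at time $t_0$, on which*
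$$|X_{t_0}-X'_{t_0}|\le\eta^2\lambda,\qquad\mathsf d(X_{t_0})\ge\lambda.\tag{26}$$
*Then $\mathbb P(A_n,\ |X_T-X'_T|>\lambda)\le\omega(\eta)\mathbb P(A_n)+o(1)$ as $n\to\infty$.*

**Proof.** Take $\rho=\eta\lambda$. Let $\zeta$ be the minimum of $T$ and the first time $t\ge t_0$ at which one of the following occurs:

1. $|X_t-X'_t|>c_0\rho$;
2. $Y^\alpha_t\vee Y^\beta_t\le2\rho$ for two distinct positive roots;
3. $\int_{t_0}^t(\Gamma(Y_s)+\Gamma(Y'_s))\,ds\ge1$;
4. $\int_{t_0}^t(g_n(Y_s)+g_n(Y'_s))\,ds\ge\eta\rho$.

On $A_n$ we have $\mathsf d(X'_{t_0})\ge\lambda/2$ and $\mathcal V(X_{t_0},X'_{t_0})\le C\eta\rho$. By Lemma 4.2, the process
$$\exp\Big(-C\int_{t_0}^t\big(1+\Gamma(Y_s)+\Gamma(Y'_s)\big)ds\Big)\mathcal V(X_t,X'_t)-\int_{t_0}^t\big(g_n(Y_s)+g_n(Y'_s)\big)ds,$$
stopped at $\zeta$, is a local supermartingale bounded below. Hence $E[\mathcal V(X_\zeta,X'_\zeta);A_n]\le C_T\eta\rho\,\mathbb P(A_n)$. So the probability of $A_n$ together with a stop for reason 1 is at most $C_T\eta\,\mathbb P(A_n)$.

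For $\mathsf d(y)\ge\lambda/2$, inequality (7) gives
$$E^0_y\int_0^T\Gamma(Y_s)\,ds\le C\sum_\gamma\int_0^T\rho^\gamma\Big((\lambda+\sqrt s)^{-\gamma}+(\lambda+\sqrt s)^{-2-\gamma}\Big)ds\le C_T\eta^\varepsilon,$$
where $\gamma$ runs over $\varepsilon$ and the numbers $1-\theta_\alpha$. Both $Y$ and $Y'$ solve (4) in the joint filtration. By (6) and (8), the probability of $A_n$ together with 2 or 3 before time $T$ is at most $C_T\eta^{\varepsilon/2}\mathbb P(A_n)$.

Finally, the laws of $Y$ and $Y'$ do not depend on $n$. By (Y1) and dominated convergence, the probability of 4 before time $T$ tends to $0$. □

### 4.3. Proof of Theorem 1

If $x$ is regular, apply Lemma 4.3 with $t_0=0$ and any $\lambda\le\mathsf d(x)$, and let $\eta\to0$.

Now let $x$ lie on one or several walls. We show that, with high probability, (26) holds at some small time. Fix $\gamma>0$, and put $\lambda_j=2^{-j}$ and $t_j=\lambda_j^2$. Let $E_j$ be the event
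$$|X_{t_j}-x|\vee|X'_{t_j}-x|\le K\lambda_j,\qquad\mathsf d(X_{t_j})\wedge\mathsf d(X'_{t_j})\ge\lambda_j/K.$$

(i) *There are $K$ and $j_0$ such that $\mathbb P(E_j)\ge1-\gamma$ for all $j\ge j_0$ and all $n$.*

For $z$ near $x$, we have $|z-x|=|\pi(z)-\pi(x)|$. A $\beta$-jump with $x_\beta=0$ preserves the distance to $x$. While both processes are near $x$, their other jumps have rates bounded uniformly in $n$. So, outside an event whose probability tends to $0$ uniformly in $n$ as $j\to\infty$, the distances in $E_j$ equal $|Y_{t_j}-\pi(x)|$ and $|Y'_{t_j}-\pi(x)|$. The claim now follows from (5), (6), and (7) with $p=1$, $q=0$.

(ii) *Given $K$ and $\eta$, there are $p_0>0$ and times $t'_j\in(t_j,2t_j]$ with the following property. If $n\ge2^j$, then on $E_j$, conditionally on the past at time $t_j$, (26) holds at time $t'_j$ with $\lambda=3K\lambda_j/\eta^2$ with probability at least $p_0$.*

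Rescale space and time so that $\lambda_j=1$. This preserves (15), and the truncation level becomes $n\lambda_j\ge1$. Consider the region
$$\mathsf d(X)\wedge\mathsf d(X')\ge1/(2K),\qquad|X-X'|\le3K.$$
In this region the drifts and all jump rates are bounded by a constant $C_K$. If the wall of $\beta$ separates $X$ from $X'$, then $aa'<0$, and $X'$ makes a $\beta$-jump alone at rate $\mu_\beta\ge a'^2\ge c_K$. Call such a jump *favorable*. It preserves $\mathsf d(X')$, and it decreases both $|X-X'|$ and the number of separating walls.

Take $|R_+|$ consecutive time intervals of a small length $h$. In each of them, require that $B$ oscillate by at most $h^{1/3}$. Require also that there be exactly one jump, a favorable one, if the two chambers differ, and no jump otherwise. For $h$ small, depending on $K$, the pair then stays in the region, and each step has conditional probability at least $c_Kh-O(h^2)>0$. At the end, $X$ and $X'$ lie in the same chamber.

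Choose $\xi$ in this chamber with $\mathsf d(\xi)=1$. During one more interval of length $h$, require that there be no jump, and that the increment of $B$ stay within $h^{1/3}$ of the linear path from $0$ to $3K\eta^{-2}\xi$. A translation along $\xi$ moves both points away from all walls, and the drifts contribute $O(C_Kh)$. So the pair stays in the region, and (26) holds at the end.

To bound the probability of this last step, multiply the indicator of the absence of jumps by the exponential of the integrated total jump rate, and stop on leaving the region. This gives a bounded martingale orthogonal to $B$. Hence the conditional probability of the step is at least $\exp(-C_Kh)$ times the Wiener measure of the tube. This proves (ii).

(iii) *Conclusion.* Choose $\eta$ with $\omega(\eta)\le\gamma$. Increase $j_0$ so that $2t_{j_0}\le T$ and $3K\lambda_{j_0}/\eta^2\le\gamma$. Choose $J$ with $(1-p_0)^{J/2}\le\gamma$, and let $n\ge2^{j_0+J}$.

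Consider the indices $j_0<j\le j_0+J$ in order of increasing time. The intervals $[t_j,2t_j]$ are disjoint. By (i), at least $J/2$ of the events $E_j$ occur, except with probability at most $2\gamma$. By (ii) and successive conditioning, (26) therefore holds at one of the times $t'_j$, except with probability at most $3\gamma$.

Apply Lemma 4.3 to the $J$ disjoint events "$t'_j$ is the first such time", and add. We get
$$\limsup_{n\to\infty}\mathbb P(|X_T-X'_T|>\gamma)\le4\gamma.$$
Since $\gamma$ is arbitrary, Theorem 1 follows. □

## 5. The chaos decomposition

**Theorem 2.** *Let $R$ be any root system, let $k$ and $l$ be any positive multiplicity functions, and let $b,a$ be as in Section 1.1. For the $(b,a)$-process started at any $x\in\mathbb R^d$,*
$$L^2(\mathcal F_\infty)=\bigoplus_{n=0}^\infty C_n(X).$$

**Proof.** (i) *Functions of one position.* Let $f$ be bounded and continuous, and let $t>0$. Put $\mathbf f(z)=(f(w^{-1}z))_{w\in W}$. Then $\mathbf f(wz)=\tau(w)\mathbf f(z)$, where $\tau$ is the left regular representation. So $F=\mathbf f(X_t)$ and $G=\mathbf f(\tilde X_t)$ are $\tau$-covariant, $G'=\mathbf f(X'_t)$, and $\|G\|_2=\|F\|_2$. By Proposition 3.3 and the Cauchy–Schwarz inequality,
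$$E\langle\mathbf f(X_t),\mathbf f(X'_t)\rangle\le\|\Pi F\|_2\,\|F\|_2.$$
By Theorem 1, the left-hand side tends to $\|F\|_2^2$ as the truncation is removed. Hence $\Pi F=F$, and in particular $f(X_t)\in\mathcal H$. By density, $\mathcal H$ contains every square integrable function of $X_t$.

(ii) *Functions of several positions.* We show by induction on $p$ that, for every starting point, $\mathcal H$ contains the products $\prod_{j=1}^pf_j(X_{t_j})$, with $f_j$ bounded and $0<t_1<\dots<t_p$. Write such a product as $f_1(X_{t_1})\,H\circ\vartheta_{t_1}$, where $\vartheta$ is the time shift and $H$ is a product of $p-1$ factors.

Let $(I_i)$ be the iterated integrals, of all orders including zero, associated with a fixed orthonormal basis of kernels. By the induction hypothesis, for every $z$,
$$H=\sum_ic_i(z)I_i\quad\text{in }L^2(\mathbb P_z),\qquad c_i(z)=E_z[HI_i].$$
The Markov property and dominated convergence give, in $L^2(\mathbb P_x)$,
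$$f_1(X_{t_1})\,H\circ\vartheta_{t_1}=\sum_i(f_1c_i)(X_{t_1})\,I_i\circ\vartheta_{t_1}.$$
By (i), $(f_1c_i)(X_{t_1})\in\mathcal H$. The variable $I_i\circ\vartheta_{t_1}$ is an iterated integral over times larger than $t_1$, so repeated use of (10) shows that each term belongs to $\mathcal H$. This completes the induction. Since these products are total in $L^2(\mathcal F_\infty)$, the theorem is proved. □

**Corollary 5.1.** *The two-parameter Dunkl processes, their Ornstein–Uhlenbeck versions and the Heckman–Opdam processes of [11] have the chaotic representation property with respect to $(B,(M^\alpha)_{\alpha\in R_+})$, for all positive multiplicities and all starting points. In particular, every square integrable martingale of their filtrations is a constant plus a stochastic integral with respect to $B$ and the $M^\alpha$.*

**Remark.** The case $l=k$, $b^0=a^0=0$ is Theorem 2 of [8]. It is also special for the coupling, since the untruncated operator (16) then annihilates $|x-y|^2$. The function $\mathcal V$ of Section 4.2 replaces this identity for general coefficients.
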